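\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{{\bf Proof}:}{\vskip 5mm }
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{constr}[proposition]{Construction}
\newcommand{\sr}{\rightarrow}
\newcommand{\zz}{{\bf Z}}
\newcommand{\Aa}{{\bf A}}
\newcommand{\Pp}{{\bf P}}
\newcommand{\oo}{\otimes}
\newcommand{\La}{\Lambda}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\TP}{{\cal P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\BB}{_{\bullet}}

\begin{center}
{\Large\bf A short construction of the motivic Steenrod algebra}\\
\vskip 4mm
\end{center}
\vskip 4mm
\tableofcontents
\numberwithin{equation}{subsection}

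\subsection{Introduction}
Let $k$ be a field and $l$ a prime invertible in $k$. The main result of Voevodsky's paper \cite{V} is that the motivic cohomology of pointed simplicial sheaves over $k$ carries bistable operations
$$P^i:\tH^{p,q}(-,\zz/l)\sr \tH^{p+2i(l-1),q+i(l-1)}(-,\zz/l)$$
with the following properties. The operation $P^0$ is the identity, $P^n$ is the $l$-th power in bidegree $(2n,n)$, and the instability condition, the Cartan formula and the Adem relations hold. The algebra generated by the $P^i$, the Bockstein homomorphism and the cohomology $H^{*,*}$ of $Spec(k)$ is free over $H^{*,*}$ on the admissible monomials, and its dual has a presentation of Milnor's type. In this paper we give a simpler proof of these statements, for all such $k$ and $l$. About motivic cohomology we assume only the general facts listed in Section \ref{s2}, none of which involves power operations.

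The plan of the proof is still that of Steenrod \cite{SE} and Voevodsky: construct a total power operation and show that its iterate is symmetric. The closest earlier work is Riou's corrected account \cite{Riou}. He repairs the construction of the total operation and the computation of its Bockstein by introducing motives over a smooth base and proving a relative Thom isomorphism. For the vanishing of $P^i$ with $i<0$ he refers to \cite{V}, where it rests on the comparison of finite cycles with equidimensional ones. The total operation can also be obtained from the theory of normed spectra \cite[Example 7.25]{BH}. We need none of these tools, because of four changes.
\begin{enumerate}
\item We use only the covering $\Aa^m-0\sr(\Aa^m-0)/\mu_l$, which exists whether or not $k$ contains the roots of unity. The cohomology of the symmetric group is not needed, and the only vector bundles whose Thom classes have to be raised to a power are sums of globally generated line bundles.
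\item The Thom class of such a sum is induced by a finite correspondence, the one which takes a polynomial to its roots (Lemma \ref{roots}). Powers of cycles commute with finite correspondences. This replaces the inverse bundles of \cite{V} and the relative theory of \cite{Riou}, and it reduces the symmetry theorem to the identity $(Z^{\oo I})^{\oo J}=Z^{\oo I\times J}$.
\item The vanishing in negative weights is proved with finite cycles alone, by translating them in $(\Pp^1)^n$ (Proposition \ref{low}).
\item The Bockstein of the total operation is the transfer of an explicit $1$-cocycle (Theorem \ref{bock}).
\end{enumerate}
Several ingredients are borrowed. Twisted powers of cycles appear in \cite{V}, \cite{Kar}, \cite{Riou} and \cite{BH}, and Riou already views symmetry as a composition formula for them. The use of supports on a simplicial resolution comes from \cite[\S3]{V}. The idea that the Bockstein is a transfer comes from \cite{SE} and \cite[\S8]{V}. We extract the Adem relations by the residue method of Bullett and Macdonald \cite{BM} (see also \cite{Wilson}), treating all primes at once. The last two sections follow Milnor \cite{Milnor}, with his induction replaced by a look at the leading terms of an iterated total operation, in the spirit of \cite{Mui}.

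Like \cite{V}, we do not show that every bistable operation lies in the algebra constructed here; for this see \cite{VEM} and \cite{HKO}. For the case $l=char(k)$ see \cite{AE} and \cite{BHop}. We do not repeat the applications given in \cite[\S\S13, 14]{V}.

The main statements of Sections 9, 10, 11 and 12 of \cite{V} are Theorems \ref{ops}, \ref{adem}, \ref{basis} and \ref{dual} below. For $l=2$ the Adem relations printed in \cite{V} contain errors, which were corrected in \cite{Riou}. We obtain the corrected relations.

\subsection{Motivic cohomology and finite correspondences}\label{s2}
Put $\La=\zz/l$. Coefficients are in $\La$ unless we say otherwise. A {\em variety} is a smooth quasi-projective $k$-scheme, a {\em space} is a pointed simplicial presheaf on varieties, and $H\BB$ is the $\Aa^1$-homotopy category of spaces. We write $\La_{tr}(Y)(X)$ for the group of finite correspondences from $X$ to $Y$, and $DM$ for the category of effective motivic complexes. The reduced motive $\tM:H\BB\sr DM$ takes smash products to tensor products, and we put $M(X)=\tM(X_+)$. One has
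$$\tH^{p,q}(F)=Hom_{DM}(\tM(F),\La(q)[p]),$$
and this group is zero if the {\em weight} $q$ is negative. Products are graded commutative in $p$. The Bockstein $\beta$ is a derivation of square zero which kills integral classes.

Passing to the perfect closure of $k$ does not change the small Nisnevich site of a variety. It does not change finite correspondences modulo $l$ or $l^2$ either, since it multiplies irreducible cycles by powers of the characteristic. Hence it preserves $\tH^{*,*}$, products and $\beta$, and our results over $k$ follow from those over its perfect closure. We therefore assume that $k$ is perfect.

A presheaf of sets $F$ is weakly equivalent to its {\em standard resolution} $X\BB$. Here $X_i$ is the coproduct of the $V_0$ over all chains of varieties $V_0\sr\dots\sr V_i$ equipped with a section of $F$ over $V_i$. The motive of $F$ is the chain complex $\La_{tr}(X\BB)$. We use the following standard facts.
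\begin{description}
\item[(M1)] Let $G$ be a presheaf of $\La$-modules with transfers, regarded also as a space pointed by $0$. The identification of $G(X)$ with $Hom(\La_{tr}(X),G)$ induces bijections $Hom_{H\BB}(F,G)=Hom_{DM}(\tM(F),G)$ for all spaces $F$. See \cite[\S1]{VEM}.

\item[(M2)] Let $S^1_s$ be the simplicial circle, $S^1_t=({\bf G}_m,1)$ and $T=\Aa^1/(\Aa^1-0)\simeq S^1_s\wedge S^1_t$. The canonical classes $\sigma_s$, $\sigma_t$ and $\sigma_T=\pm\sigma_s\wedge\sigma_t$ identify the reduced motives of these spaces with $\La[1]$, $\La(1)[1]$ and $\La(1)[2]$. The suspension maps $x\mapsto x\wedge\sigma_s$ and $x\mapsto x\wedge\sigma_t$ are bijective \cite{Vcan}. A natural operation which commutes with both is called {\em bistable}.

\item[(M3)] Let $C$ be a closed subset of codimension at least $n$ in a variety $Y$, and put $H^{p,q}_C(Y)=\tH^{p,q}(Y/(Y-C))$. This group is zero if $q<n$, or if $q=n$ and $p\ne 2n$. An element of $H^{2n,n}_C(Y)$ is zero if it vanishes near every point of $C$ of codimension $n$ in $Y$. If $C$ is smooth of pure codimension $n$, then $H^{2n,n}_C(Y)$ is free over $H^0(C,\La)$ on the fundamental class $[C]$, which is integral. Fundamental classes are compatible with transversal pull-backs and external products. The class of $0\in\Aa^1$ is $\sigma_T$, and the class of a divisor $C$ maps to $c_1(\OO(C))\in H^{2,1}(Y)$. See \cite[Lecture 15]{MVW} and \cite[\S4]{Deg}, together with \cite{Vcan}.

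\item[(M4)] One has $H^{*,0}=\La$, and $H^{p,q}=0$ for $p>q$. The powers of $c_1(\OO(1))$ identify $M(\Pp^{m-1})$ with $\bigoplus_{i<m}\La(i)[2i]$. One has $\zz(1)\simeq\OO^*[-1]$. There is a multiplicative map $H^{p,q}(X)\sr H^p_{et}(X,\mu_l^{\oo q})$, which is bijective for $p=q=1$. See \cite[Lectures 3, 4, 10, 15]{MVW}.

\item[(M5)] Take coefficients in $\zz$ or $\La$. A finite correspondence $Z$ from $X$ to $Y$ has a fiber $Z_x$ at each geometric point $x$ of $X$, which is a linear combination of geometric points of $Y$. Fibers are compatible with composition and external products. They determine $Z$, because the multiplicities in the generic fiber of an irreducible cycle are powers of the characteristic exponent. Finite correspondences to $Y$ form an \'etale sheaf in $X$. See \cite[Lectures 1, 6]{MVW}. Thus we may define a correspondence by prescribing its fibers, provided that it exists \'etale locally on $X$.
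\end{description}

A {\em pair} $(Y,W)$ of codimension $n$ is a variety $Y$ with a smooth closed subvariety $W$ of pure codimension $n$. Put
$$K(Y,W)=\La_{tr}(Y)/\La_{tr}(Y-W).$$
In $DM$ this presheaf is $\tM(Y/(Y-W))$, so $[W]$ is a morphism from it to $\La(n)[2n]$. By (M1) we get a class
$$\iota_W\in\tH^{2n,n}(K(Y,W))$$
on the underlying space. Its value on a correspondence $Z$ is $Z^*[W]$. Since $[W\times W']=[W]\oo[W']$, the external product of cycles
$$K(Y,W)\wedge K(Y',W')\sr K(Y\times Y',W\times W')$$
pulls $\iota_{W\times W'}$ back to $\iota_W\wedge\iota_{W'}$.

A {\em morphism of pairs} $(Y,W)\sr(Y',W')$ is a finite correspondence $\Gamma$ from $Y$ to $Y'$ which takes $Y-W$ to $Y'-W'$ and satisfies $\Gamma^*[W']=[W]$. Composition with $\Gamma$ pulls $\iota_{W'}$ back to $\iota_W$. A map of varieties which is transversal to $W'$, with preimage $W$, is a morphism of pairs. So are compositions and external products of morphisms of pairs.

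Put $Y_n=(\Pp^1)^n$ and $K_n=K(Y_n,0)$. By excision and (M2), the morphism $[0]$ is invertible in $DM$ for both $(Y_n,0)$ and $(\Aa^n,0)$. By (M1), both $K_n$ and $K(\Aa^n,0)$ represent $\tH^{2n,n}$ on $H\BB$, with universal class $\iota_0$.

\subsection{Operations which do not raise the weight}\label{s3}
Let $X\BB$ be the standard resolution of $\La_{tr}(Y_n)$ and $\kappa:(X\BB)_+\sr K_n$ the natural map.
\begin{lemma}\label{test}
The morphism $\tM(\kappa)$ is a split epimorphism.
\end{lemma}
\begin{proof}
The projection $\La_{tr}(Y_n)\sr K_n$ has a section in $DM$ by (M4), hence a section in $H\BB$ by (M1). The reduced motive of the space $\La_{tr}(Y_n)$ is a direct summand of its unreduced motive $M(X\BB)$.
\end{proof}
\begin{proposition}\label{low}
Let $\phi:\tH^{2n,n}\sr\tH^{p,q}$ be a natural operation. Assume either that $q<n$, or that $(p,q)=(2n,n)$ and $\phi(c\sigma_T^n)=0$ for all $c\in\La$. Then $\phi=0$.
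\end{proposition}
\begin{proof}
The group $\Aa^n$ acts on $Y_n$ by translations. Translating a cycle by $-a$, where $a\in\Aa^n$, gives a map $h:X\BB\times\Aa^n\sr K_n$ whose restriction to $a=0$ is $\kappa$.

Consider the component of $X_i$ indexed by $V_0\sr\dots\sr V_i$ and $Z\in\La_{tr}(Y_n)(V_i)$. Let $C\subset V_0\times\Aa^n$ be the preimage of $Supp(Z)\subset V_i\times Y_n$. It has finite fibers over $V_0$, so its codimension is at least $n$. The support of a pull-back lies in the preimage of the support. Hence the complements of the sets $C$ form a simplicial open subscheme $U\BB$ of $X\BB\times\Aa^n$. Over $U\BB$ the translated cycle avoids $0$, so $h$ factors through
$$Q\BB=(X\BB\times\Aa^n)/U\BB .$$
By Lemma \ref{test}, the cohomology of $K_n$ injects into that of $Q\BB$. It is therefore enough to show that $\phi$ is zero on $Q\BB$.

Apply (M3) to the spectral sequence $\tH^{j,q}(Q_i)\Rightarrow\tH^{i+j,q}(Q\BB)$. It shows that $\tH^{*,q}(Q\BB)=0$ for $q<n$, which settles the first case. It also shows that $\tH^{2n,n}(Q\BB)$ injects into $\tH^{2n,n}(Q_0)$, a product of groups $H^{2n,n}_C(V)$. Let $y$ be an element of such a group. Near a point of codimension $n$, the set $C$ is smooth and is cut out transversally by a map $f$ to $\Aa^n$. There $y=f^*(c\sigma_T^n)$ for some $c$, so $\phi(y)$ vanishes near this point. By (M3), $\phi(y)=0$.
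\end{proof}

\subsection{Total power operations}
By a {\em covering} we mean a finite \'etale map of varieties $\pi:S'\sr S$ of constant degree $d\ge1$.
\begin{constr}\label{constr}\rm
For a variety $Y$, let $Y^\pi$ be the variety over $S$ whose fiber at a geometric point $s$ is $Y^I$, where $I=\pi^{-1}(s)$. It is the twist of $Y^d\times S$ by the torsor of orderings of the fibers of $\pi$. There is a diagonal map $Y\times S\sr Y^\pi$.

For a correspondence $Z$ from $X$ to $Y$, let $Z^\pi$ be the correspondence from $X^\pi$ to $Y^\pi$ whose fiber at $(s,(x_j)_{j\in I})$ is the cycle $\bigotimes_{j\in I}Z_{x_j}$ on $Y^I$. It exists by (M5), since \'etale locally on $S$ it is $Z^{\oo d}\oo Id_S$. Let $p_\pi(Z)$ be the restriction of $Z^\pi$ to $X\times S$, so that
$$p_\pi(Z)_{(x,s)}=Z_x^{\oo I}.$$

If $(Y,W)$ is a pair of codimension $n$, then $(Y^\pi,W^\pi)$ is a pair of codimension $nd$. If $Z'$ avoids $W$, then $(Z+Z')^{\oo d}-Z^{\oo d}$ avoids $W^d$, because each term of its expansion has a factor $Z'$. Hence we get a map of spaces
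$$p_\pi:K(Y,W)\wedge S_+\sr K(Y^\pi,W^\pi).$$
The {\em total power operation}
$$\TP_\pi:\tH^{2n,n}(F)\sr\tH^{2nd,nd}(F\wedge S_+)$$
is the operation which takes the universal class on $K_n$ to $p_\pi^*(\iota_{0^\pi})$.
\end{constr}
\begin{lemma}\label{key}
If there is a morphism of pairs $\Gamma:(Y,W)\sr(Y_n,0)$, then
\begin{equation}\label{formula}
\TP_\pi(\iota_W)=p_\pi^*(\iota_{W^\pi}).
\end{equation}
\end{lemma}
\begin{proof}
Comparing fibers we get $p_\pi(\Gamma\circ Z)=\Gamma^\pi\circ p_\pi(Z)$. So (\ref{formula}) is the pull-back of the definition of $\TP_\pi$, provided that $\Gamma^\pi$ is a morphism of pairs. This is a condition on supports together with an equality of two locally constant functions on $W^\pi$. It can therefore be checked \'etale locally on $S$, where $\Gamma^\pi$ is an external product of morphisms of pairs.
\end{proof}
\begin{lemma}\label{roots}
Let $E=L_1\oplus\dots\oplus L_n$ be a sum of globally generated line bundles on a variety $X$, and embed $X$ in $E$ as the zero section. Then there is a morphism of pairs $(E,X)\sr(Y_n,0)$. In particular (\ref{formula}) holds for $(E,X)$.
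\end{lemma}
\begin{proof}
The map $E\sr L_1\times\dots\times L_n$ is transversal to $X^n$. So we may assume that $E=L$ is a line bundle, and also that $X$ is connected. Choose nonzero sections $a_1,\dots,a_N$ which generate $L$. On the total space of $L$ we also have the tautological section $a_0$. Let $\Gamma\subset L\times\Pp^1$ be the divisor of
$$a_0+a_1z+\dots+a_Nz^N,$$
regarded as a binary form of degree $N$. The form does not vanish identically over any point of $L$, so $\Gamma$ is a finite correspondence from $L$ to $\Pp^1$. It meets $z=0$ only over $X=\{a_0=0\}$. Thus $\Gamma^*[0]=c[X]$ for some $c\in\La$.

At a point of $X$ where $a_1\ne0$, the root $z=0$ is simple. Over an \'etale neighborhood of this point in $L$, the cycle $\Gamma$ is therefore the sum of a cycle avoiding $0$ and the graph of a function $f$ vanishing at the point. Since $a_0=-f(a_1+a_2f+\dots)$, the function $f$ is a local equation of $X$. Hence $c=1$.
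\end{proof}
\begin{proposition}\label{formal}
The total power operations have the following properties.
\begin{enumerate}
\item For a map $g:S_1\sr S$ one has $\TP_{g^*\pi}=g^*\TP_\pi$.
\item If $\pi$ is a trivial covering, then $\TP_\pi(x)=x^d$.
\item One has $\TP_\pi(x\wedge y)=\TP_\pi(x)\TP_\pi(y)$, where the product is taken over $S$. For $c\in\La$ one has $\TP_\pi(cx)=c^d\TP_\pi(x)$.
\item If $\pi_*\OO$ is a sum of line bundles $L_i$, and $L$ is a globally generated line bundle on a variety $X$, then $\TP_\pi(c_1(L))=\prod_i(c_1(L)+c_1(L_i))$.
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to check (1)--(3) on universal classes. The relevant maps
$$Y^{g^*\pi}\sr Y^\pi,\qquad Y^d\times S\sr Y^d,\qquad (Y\times Y')^\pi\sr Y^\pi\times Y'^\pi$$
are transversal to the distinguished subvarieties, so they are morphisms of pairs. They take $p_{g^*\pi}(Z)$ to $g^*p_\pi(Z)$, $p_\pi(Z)$ to $Z^{\oo d}$, and $p_\pi(Z\oo Z')$ to $p_\pi(Z)\oo p_\pi(Z')$ respectively. Moreover $p_\pi(cZ)=c^dp_\pi(Z)$.

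In (4), the class $c_1(L)$ is the value of $\iota_X$ on the zero section $X\sr L$. By Lemma \ref{roots}, $\TP_\pi(c_1(L))$ is the pull-back of $[X^\pi]$ along $X\times S\sr X^\pi\subset L^\pi$. The vector bundle $L^\pi\sr X^\pi$ restricts to $\bigoplus L\oo L_i$ on $X\times S$. By (M3), the class of its zero section restricts to $\prod c_1(L\oo L_i)$.
\end{proof}

\subsection{Motivic cohomology of $B\mu_l$}
Consider the covering of degree $l$
$$\pi_m:\Aa^m-0\sr D_m=(\Aa^m-0)/\mu_l .$$
Let ${\cal L}$ be the pull-back of $\OO(1)$ along $D_m\sr\Pp^{m-1}$. Sorting functions by their degree modulo $l$ gives
\begin{equation}\label{split}
(\pi_m)_*\OO=\OO\oplus{\cal L}\oplus\dots\oplus{\cal L}^{l-1},
\end{equation}
a sum of globally generated line bundles. Put $v=c_1({\cal L})$. By (M4) and Kummer theory, the $\mu_l$-torsor $\pi_m$ has a class $u\in H^{1,1}(D_m)$, whose sign we choose so that $\beta u=v$. Both classes vanish at the image $*$ of the point $(1,0,\dots,0)$.

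For $l=2$ let $\tau$ be the generator of $H^{0,1}=\mu_2(k)$, and let $\rho$ be the class of $-1$ in $H^{1,1}=k^*/k^{*2}$. From $\zz(1)\simeq\OO^*[-1]$ we get $\beta\tau=\rho$. For odd $l$ we put $\tau=\rho=0$.
\begin{proposition}\label{bmu}
Every class in $\tH^{*,*}(F\wedge(D_m)_+)$ is uniquely a combination of the monomials $v^i$ and $uv^i$, $0\le i<m$, with coefficients in $\tH^{*,*}(F)$. One has $u^2=\tau v+\rho u$.
\end{proposition}
\begin{proof}
Over the chart $x_i\ne0$ of $\Pp^{m-1}$, the variety $D_m$ is the product of the chart and ${\bf G}_m$. The coordinate on ${\bf G}_m$ is $x_i^l$, and $u=\pm\sigma_t$. Hence
$$(1,u):M(D_m)\sr M(\Pp^{m-1})\oo(\La\oplus\La(1)[1])$$
is an isomorphism over every open subset of a chart. By Mayer--Vietoris it is an isomorphism. Together with (M4) and (M2) this gives the first claim.

For odd $l$ we have $u^2=0$ by graded commutativity. Let $l=2$; we may assume that $m\ge2$. Since $u$ vanishes at $*$, we have $u^2=av+bu$ with $a\in H^{0,1}$ and $b\in H^{1,1}$. The coefficient of $v$ in the equation $\beta(u^2)=0$ gives $b=\beta a$. So it remains to show that $u^2\ne0$. Over $\bar k$ one has $H^1_{et}(\Aa^m-0,\zz/2)=0$. By the Hochschild--Serre sequence, $H^2(\zz/2,\zz/2)$ injects into $H^2_{et}((D_m)_{\bar k},\zz/2)$, and its generator maps to the image of $u^2$.
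\end{proof}
We write $\tH^{*,*}(F\wedge(B\mu_l)_+)$ for the limit of these groups over $m$, and similarly for several copies of $B\mu_l$. In weight $q$ the limit is attained as soon as $m>q$. By Proposition \ref{formal}(1) the operations $\TP_{\pi_m}$ are compatible and define
$$\TP:\tH^{2n,n}(F)\sr\tH^{2nl,nl}(F\wedge(B\mu_l)_+).$$
\begin{lemma}\label{shape}
The class $\TP(x)$ involves only those monomials $u^\epsilon v^i$ for which $l-1$ divides $\epsilon+i$, and its constant term is $x^l$. If $y$ is the first Chern class of a globally generated line bundle, then $\TP(y)=y^l-v^{l-1}y$. Moreover $\TP(\sigma_T)=-v^{l-1}\sigma_T$.
\end{lemma}
\begin{proof}
For $0<c<l$, raising the coordinates to the power $c$ defines a map $g:D_m\sr D_m$. The covering $g^*\pi_m$ is isomorphic to $\pi_m$, and $g^*u=cu$, $g^*v=cv$. By Proposition \ref{formal}(1), $g^*$ fixes $\TP(x)$, which gives the first claim.

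The fiber of $\pi_m$ over $*$ splits over $k'=k(\mu_l)$. So the constant term agrees with $x^l$ on $F\wedge Spec(k')_+$. Pull-back to this space is injective, since its composition with the transfer is multiplication by $[k':k]$, which is prime to $l$.

By (\ref{split}) and Proposition \ref{formal}(4), $\TP(y)=\prod_{i=0}^{l-1}(y+iv)=y^l-v^{l-1}y$. Finally, $\tM(T)$ is a direct summand of $M(\Pp^1)$, and $\sigma_T$ corresponds to the class $c_1(\OO(1))$, whose square is zero.
\end{proof}

\subsection{Symmetry theorem}
\begin{theorem}\label{sym}
For $x\in\tH^{2n,n}(F)$, the class $\TP(\TP(x))$ does not change when the two copies of $B\mu_l$ are interchanged.
\end{theorem}
\begin{proof}
Put $\pi=\pi_m$ and $S=D_m$. We show that $\TP_\pi\TP_\pi=\TP_{\pi\times\pi}$. The theorem then follows from Proposition \ref{formal}(1), applied to the interchange of the factors of $S\times S$.

Take for $x$ the universal class on $K(\Aa^n,0)$. By (\ref{split}), Lemma \ref{roots} applies to the vector bundle $E=(\Aa^n)^\pi$ on $S$. Using (\ref{formula}) twice, we see that $\TP_\pi\TP_\pi(x)$ is the pull-back of $\iota_{S^\pi}$ along
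$$K(\Aa^n,0)\wedge(S\times S)_+\sr K(E^\pi,S^\pi),\qquad Z\mapsto p_\pi(p_\pi(Z)).$$
The restriction of the vector bundle $E^\pi\sr S^\pi$ along the diagonal $S\times S\sr S^\pi$ is $(\Aa^n)^{\pi\times\pi}$. The resulting map $(\Aa^n)^{\pi\times\pi}\sr E^\pi$ is transversal to the zero section. It takes $p_{\pi\times\pi}(Z)$ to $p_\pi(p_\pi(Z))$, because $Z^{\oo I\times J}=(Z^{\oo I})^{\oo J}$ on fibers. By (\ref{formula}) again, our class is $\TP_{\pi\times\pi}(x)$.
\end{proof}

\subsection{The Bockstein of the total operation}
\begin{theorem}\label{bock}
For $x\in\tH^{2n,n}(F)$ the class $\beta\TP(x)$ is zero.
\end{theorem}
\begin{proof}
Put $\pi=\pi_m$ with $m>nl$, and $Y=Y_n$. By Lemma \ref{test} we may take $x=\kappa^*\iota_0$ on the resolution $X\BB$ of Section \ref{s3}. Let $Z$ be the tautological section of $\La_{tr}(Y)$ on $X\BB$. Then $\TP_\pi(x)$ is the composition of the $0$-cocycle
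$$p_\pi(Z):M(X\BB\times D_m)\sr M(Y^\pi)$$
with the class $y:M(Y^\pi)\sr\La(nl)[2nl]$ of the subvariety $0^\pi$.

Lift $Z$ to an integral correspondence $\tilde Z$ on $X_0$, and write $\partial_0^*\tilde Z=\partial_1^*\tilde Z+l\alpha$ on $X_1$. Then $\alpha$ is a $1$-cocycle, because groups of integral correspondences have no torsion. The cochain $p_\pi(\tilde Z)$ lifts $p_\pi(Z)$, and $y$ is an integral class. Hence $\beta\TP_\pi(x)=\pm y\circ\delta$, where $\delta$ is the $1$-cocycle
$$\delta=\bigl(p_\pi(\partial_1^*\tilde Z+l\alpha)-p_\pi(\partial_1^*\tilde Z)\bigr)/l\ \bmod l .$$
Let $(a,s)$ be a geometric point of $X_1\times D_m$ and $I=\pi^{-1}(s)$. Expanding the tensor power we get
$$\delta_{(a,s)}=\sum_{j\in I}\gamma_{(a,j)},\qquad \gamma_{(a,j)}=\alpha_a\oo Z_a^{\oo(I-\{j\})},$$
with $\alpha_a$ in position $j$. By (M5) the cycles $\gamma_{(a,j)}$ are the fibers of a correspondence $\gamma$ from $X_1\times(\Aa^m-0)$ to $Y^\pi$. This $\gamma$ is itself a $1$-cocycle: it is linear in $\alpha$, and $Z$ is compatible with all face maps. Thus $y\circ\delta$ is obtained from the class
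$$y\circ\gamma\in H^{2nl+1,nl}(X\BB\times(\Aa^m-0))$$
by composing with the transposed graph of $\pi$. Since $m>nl$, (M3) and homotopy invariance show that $y\circ\gamma$ is pulled back from a class on $X\BB$. Therefore $y\circ\delta$ is $deg(\pi)=l$ times the pull-back of that class, which is zero.
\end{proof}

\subsection{Individual power operations}
Invert $v$ in $\tH^{*,*}(F\wedge(B\mu_l)_+)$ and put $t=-v^{1-l}$, $\theta=u/v$. Then
\begin{equation}\label{theta}
\beta t=0,\qquad\beta\theta=1,\qquad\theta^2=t(\tau+\rho\theta).
\end{equation}
For $x\in\tH^{2n,n}(F)$ put $R(x)=t^n\TP(x)$. By Lemma \ref{shape} this is a finite combination of the $t^i$ and $\theta t^i$, $i\in\zz$. The operation $R$ preserves the bidegree and satisfies
\begin{equation}\label{Rprop}
R(x\wedge y)=R(x)R(y),\quad R(cx)=cR(x),\quad R(\sigma_T)=\sigma_T,\quad\beta R=0,
\end{equation}
where $c\in\La$.

For $x$ of any bidegree, choose a product $\sigma$ of copies of $\sigma_s$ and $\sigma_t$ such that $x\wedge\sigma$ has a bidegree $(2n,n)$ with $n\ge0$. Define $R(x)$ by $R(x)\wedge\sigma=R(x\wedge\sigma)$. Two choices of $\sigma$ differ by the order of the factors and by copies of $\sigma_T$. Reordering contributes the same sign to both sides, since $R$ preserves degrees and $R(-x)=-R(x)$. Hence $R$ is well defined and bistable, and (\ref{Rprop}) holds in all bidegrees. It is additive, because addition on a simplicial suspension is induced by the pinch map.

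Define $P^i(x)$ as the coefficient of $t^i$ in $R(x)$. This is an additive bistable operation of bidegree $(2i(l-1),i(l-1))$. Put $B^i=\beta P^i$, $P_t=\sum t^iP^i$ and $B_t=\sum t^iB^i$. By (\ref{theta}), the equation $\beta R=0$ says that
\begin{equation}\label{R}
R=P_t-\theta B_t.
\end{equation}
\begin{theorem}\label{ops}
The operations $P^i$ have the following properties.
\begin{enumerate}
\item $P^i=0$ for $i<0$, and $P^0=Id$.
\item $P^n(x)=x^l$ for $x\in\tH^{2n,n}$.
\item $P^n(x)=0$ if $x\in\tH^{p,q}$, $n>p-q$ and $n\ge q$.
\item For $x\in\tH^{p,*}$ and any $y$ the Cartan formulas hold:
\begin{align*}
P_t(x\wedge y)&=P_tx\wedge P_ty+\tau t\,B_tx\wedge B_ty,\\
B_t(x\wedge y)&=B_tx\wedge P_ty+(-1)^pP_tx\wedge B_ty+\rho t\,B_tx\wedge B_ty.
\end{align*}
\end{enumerate}
\end{theorem}
\begin{proof}
By (\ref{Rprop}), $R(c\sigma_T^n)=c\sigma_T^n$. So Proposition \ref{low} applies to $P^0-Id$, as well as to $P^i$ with $i<0$. This gives (1). In (2), $P^n(x)$ is the constant term of $\TP(x)$, found in Lemma \ref{shape}.

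In (3) put $\sigma=\sigma_s^{n+q-p}\wedge\sigma_t^{n-q}$. By (2), $P^n(x)\wedge\sigma=(x\wedge\sigma)^l$. This is zero because cup products vanish on a simplicial suspension.

The first formula in (4) is the part of $R(x\wedge y)=R(x)R(y)$ which does not involve $\theta$. The second is its Bockstein.
\end{proof}
From Lemma \ref{shape} and part (3) we get the values
\begin{equation}\label{values}
P_t(v)=v+tv^l,\qquad P_t(u)=u,\qquad P_t(\tau)=\tau,\qquad P_t(\rho)=\rho,
\end{equation}
where $u$ and $v$ live on another copy of $B\mu_l$, so that $t$ is an independent variable.

\subsection{Adem relations}
For an integer $N$, let $\binom Nr$ be the coefficient of $w^r$ in the power series $(1+w)^N$.
\begin{theorem}\label{adem}
Let $a,b\ge0$, $m=a+b$ and $N_j=(l-1)(b-j)$. Then
\begin{align*}
P^aP^b=\sum_{j=0}^{[a/l]}(-1)^{a+j}\biggl[&\binom{N_j-1}{a-lj}P^{m-j}P^j+\tau\binom{N_j-1}{a-lj-1}B^{m-j-1}B^j\biggr],\\
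P^aB^b=\sum_{j=0}^{[a/l]}(-1)^{a+j}\biggl[&\binom{N_j}{a-lj}B^{m-j}P^j\\
&-\binom{N_j-1}{a-lj-1}\bigl(P^{m-j}+\rho B^{m-j-1}\bigr)B^j\biggr].
\end{align*}
\end{theorem}
\begin{proof}
By bistability it suffices to evaluate both sides on a class $x\in\tH^{2n,n}(F)$. Take two copies of $B\mu_l$, with classes $u_1,v_1$ and $u_2,v_2$, and extend scalars from $\La[v_1,v_2]$ to its field of fractions. Write $s,\eta,R_1$ for the objects $t,\theta,R$ formed with the first copy, and $t,\theta,R_2$ for those formed with the second. Put $w=s/t$.

By (\ref{R}) and (\ref{values}), $R_1(v_2)=(1-w)v_2$ and $R_1(u_2)=u_2-\eta v_2$. So $R_1$ extends multiplicatively to negative powers of $v_2$, and
$$t':=R_1(t)=t(1-w)^{1-l},\qquad\theta':=R_1(\theta)=(\theta-\eta)/(1-w).$$
Interchanging the two copies, we get
$$s':=R_2(s)=w^lt',\qquad R_2(\eta)=w\theta'.$$
Now $\TP(\TP(x))=(t^ls')^{-n}R_2R_1(x)$, and the factor $t^ls'=s^lt'$ is symmetric. Theorem \ref{sym} therefore says that $R_1R_2(x)=R_2R_1(x)$, that is,
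\begin{multline}\label{comm}
(P_s-\eta B_s)P_{t'}-\theta'(P_s-\eta B_s)B_{t'}\\
=(P_t-\theta B_t)P_{s'}-w\theta'(P_t-\theta B_t)B_{s'}.
\end{multline}
Here $P_sP_{t'}$ stands for the finite sum $\sum s^at'^bP^aP^b(x)$, and similarly for the other products. We have $\theta=\eta+(1-w)\theta'$, and (\ref{theta}) gives
$$w\theta'\theta=w\theta'\eta+s(\tau+\rho\eta+\rho\theta').$$
Expand (\ref{comm}) in the basis $1,\eta,\theta',\theta'\eta$. The coefficients of $1$ and $\theta'$ give
\begin{align*}
P_sP_{t'}&=P_tP_{s'}+\tau sB_tB_{s'},\\
P_sB_{t'}&=(1-w)B_tP_{s'}+wP_tB_{s'}+\rho sB_tB_{s'}.
\end{align*}
Keep the terms whose coefficients in $\tH^{*,*}(F)$ have weight $n+m(l-1)$, and divide by $t'^m$. With $z=s/t'=w(1-w)^{l-1}$ and $g_j=w^{lj}(1-w)^{(l-1)(m-j)}$ we obtain identities of polynomials in $w$:
\begin{align*}
\sum_iz^iP^iP^{m-i}&=\sum_jg_j\bigl(P^{m-j}P^j+\tau wB^{m-j-1}B^j\bigr),\\
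\sum_iz^iP^iB^{m-i}&=\sum_jg_j\bigl((1-w)B^{m-j}P^j+w(P^{m-j}+\rho B^{m-j-1})B^j\bigr).
\end{align*}
The function $z$ is a local parameter at $w=0$, and $dz/z=dw/(w(1-w))$ in characteristic $l$. The coefficient of $z^a$ in a series $f$ is the residue of $fz^{-a}\,dz/z$. So it equals the coefficient of $w^a$ in $f\cdot(1-w)^{-(l-1)a-1}$. Since
$$g_j\cdot(1-w)^{-(l-1)a-1}=w^{lj}(1-w)^{N_j-1},$$
the binomial theorem gives both formulas.
\end{proof}
Applying $\beta$ and using $\beta\tau=\rho$ gives the relations for $B^aP^b$ and $B^aB^b$. For $l=2$, with $Sq^{2i}=P^i$ and $Sq^{2i+1}=B^i$, this covers all four parities. For example,
$$Sq^2Sq^2=\tau Sq^3Sq^1,\qquad Sq^2Sq^3=Sq^5+Sq^4Sq^1+\rho Sq^3Sq^1.$$

\subsection{Motivic Steenrod algebra}
Let $A^{*,*}$ be the algebra of bistable operations generated by the $P^i$, by $\beta$ and by left multiplications with elements of $H^{*,*}$. Consider sequences $I=(\epsilon_0,s_1,\epsilon_1,s_2,\dots)$ with $\epsilon_i\in\{0,1\}$, $s_i\ge0$ and almost all terms zero. We order them lexicographically from the left and put
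$$P^I=\beta^{\epsilon_0}P^{s_1}\beta^{\epsilon_1}P^{s_2}\cdots.$$
The sequence $I$ and the monomial $P^I$ are {\em admissible} if $r_i:=s_i-ls_{i+1}-\epsilon_i\ge0$ for all $i\ge1$. We put $r_0=0$. Let $\mm\subset H^{*,*}$ be the ideal of elements of positive weight, so that $H^{*,*}/\mm=\La$.
\begin{lemma}\label{span}
The left $H^{*,*}$-module $A^{*,*}$ is spanned by the admissible monomials.
\end{lemma}
\begin{proof}
The Cartan formulas move scalars to the left, and they show that $\mm A^{*,*}$ is a two-sided ideal. Hence $A^{*,*}$ is spanned by the words in $\beta$ and the $P^i$, $i>0$, which do not contain $\beta\beta$. There are finitely many such words of each weight.

A word which is not admissible contains $P^a\beta^\epsilon P^b$ with $0<a<lb+\epsilon$. Modulo $\mm A^{*,*}$, Theorem \ref{adem} replaces this factor by terms which begin either with $\beta$ or with $P^{a'}$, $a'>a$. The resulting words are zero or lexicographically larger. So the admissible monomials span $A^{*,*}/\mm A^{*,*}$, and we conclude by induction on the weight.
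\end{proof}
Let $I$ be admissible. For each $i\ge0$ take $\epsilon_i$ copies of $u$ and $r_i$ copies of $v$, and let $x_I\in H^{*,*}((B\mu_l)^N)$ be the external product of all these classes. Let $y_I$ be the product obtained by replacing each factor belonging to the index $i$ with $v^{l^i}$. For $\phi\in A^{*,*}$ let $\langle\phi,\omega_I\rangle\in H^{*,*}$ be the coefficient of $y_I$ in $\phi(x_I)$. Write $J\prec I$ if $P^J$ has smaller weight than $P^I$, or if the weights are equal and $J>I$.
\begin{lemma}\label{triang}
For admissible $I$ and $J$ one has $\langle P^I,\omega_I\rangle=\pm1$, and $\langle P^J,\omega_I\rangle=0$ if $J\prec I$.
\end{lemma}
\begin{proof}
The weight of $\langle P^J,\omega_I\rangle$ is the weight of $P^J$ minus that of $P^I$. So we may assume that these are equal, and compute modulo $\mm$. There $P_t$ is multiplicative. Adjoin polynomial variables $t_i$ and odd exterior variables $\theta_i$, treated as constants. For large $h$,
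$$\Phi=(1+\theta_0\beta)P_{t_1}(1+\theta_1\beta)\cdots P_{t_h}(1+\theta_h\beta)$$
is a ring homomorphism, in which $\pm P^J$ is the coefficient of the monomial in $\theta_0,t_1,\theta_1,\dots$ with exponent sequence $J$. By (\ref{values}), the coefficients of $v^{l^i}$ in $\Phi(v)$ and in $\Phi(u)$ are
$$\sum_{j_1<\dots<j_i}t_{j_1}^{l^{i-1}}t_{j_2}^{l^{i-2}}\cdots t_{j_i}\qquad\mbox{and}\qquad\sum_{j_1<\dots<j_i\le j}t_{j_1}^{l^{i-1}}t_{j_2}^{l^{i-2}}\cdots t_{j_i}\theta_j .$$
Their largest monomials are $m_i=t_1^{l^{i-1}}t_2^{l^{i-2}}\cdots t_i$ and $m_i\theta_i$. The coefficient of $y_I$ in $\Phi(x_I)$ is, up to sign, a product of such sums. So its largest term is $\pm\prod_im_i^{\epsilon_i+r_i}\theta_i^{\epsilon_i}$. This term has exponent sequence $I$, since $\sum_{i\ge n}(\epsilon_i+r_i)l^{i-n}=s_n$.
\end{proof}
\begin{theorem}\label{basis}
The admissible monomials form a basis of $A^{*,*}$ as a left $H^{*,*}$-module. For odd $l$ their $\La$-span is a subalgebra isomorphic to the topological Steenrod algebra $A_{top}$. In this case $A^{*,*}=H^{*,*}\oo A_{top}$, with the product twisted by the Cartan formula.
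\end{theorem}
\begin{proof}
They span by Lemma \ref{span}. Given a nontrivial relation $\sum a_JP^J=0$, let $I$ be the last index, for the order $\prec$, with $a_I\ne0$. Pairing with $\omega_I$ gives $a_I=0$, a contradiction.

For odd $l$, the relations used in Lemma \ref{span} have coefficients in $\La$. Together with $\beta^2=0$ and $P^0=1$ they are the defining relations of $A_{top}$ \cite[Chapter VI]{SE}. The resulting map $A_{top}\sr A^{*,*}$ is injective, since admissible monomials span the source and are independent in the target.
\end{proof}

\subsection{The dual algebra}
Let $A_{p,q}$ be the group of left $H^{*,*}$-linear maps $A^{*,*}\sr H^{*,*}$ which lower the bidegree by $(p,q)$, and let $A_{*,*}=\bigoplus A_{p,q}$. We write $\langle\phi,f\rangle$ for the value of $f$ on $\phi$, and let $H^{*,*}$ act by $\langle\phi,fa\rangle=\langle\phi,f\rangle a$. Below $|x|$ denotes the first degree of $x$.
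\begin{lemma}\label{dualbasis}
The $\omega_I$ form a basis of $A_{*,*}$ over $H^{*,*}$.
\end{lemma}
\begin{proof}
Let $f\in A_{p,q}$. Every admissible sequence has finitely many predecessors for $\prec$. By Lemma \ref{triang}, the equations $\langle P^J,f\rangle=\sum_{I\preceq J}\langle P^J,\omega_I\rangle a_I$ have a unique solution. Here $a_I\in H^{p_I-p,q_I-q}$, where $(p_I,q_I)$ is the bidegree of $P^I$. Since $p_I\ge2q_I$, (M4) gives $a_I=0$ for $q_I>p-q$. So $f=\sum\omega_Ia_I$ is a finite sum.
\end{proof}
\begin{lemma}\label{coprod}
For $\phi\in A^{*,*}$ there is a unique element $\sum\phi'\oo\phi''$ of the tensor product of left modules $A^{*,*}\oo_{H^{*,*}}A^{*,*}$ such that, for all $x$ and $y$,
$$\phi(x\wedge y)=\sum(-1)^{|\phi''||x|}\phi'(x)\wedge\phi''(y).$$
The formula $\langle\phi,fg\rangle=\sum(-1)^{|\phi''||f|}\langle\phi',f\rangle\langle\phi'',g\rangle$ makes $A_{*,*}$ a graded commutative $H^{*,*}$-algebra with unit $\phi\mapsto\phi(1)$.
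\end{lemma}
\begin{proof}
Such an expansion exists for the generators by the Cartan formulas, and hence for their sums and compositions. By Lemma \ref{triang} the functionals $\omega_I\oo\omega_J$ separate the elements of the tensor product. Their values are, up to sign, the coefficients of $y_I\wedge y_J$ in $\phi(x_I\wedge x_J)$. This proves uniqueness, and the same argument works for three factors. The algebra axioms now follow from the corresponding properties of $\wedge$.
\end{proof}
For $x\in H^{*,*}((B\mu_l)^N)$ write $\phi(x)=\sum_y\langle\phi,f_y\rangle y$, where $y$ runs through the monomial basis. Let $\lambda(x)$ be the formal series $\sum f_yy$. By the definition of the product, $\lambda(xx')=\lambda(x)\lambda(x')$. Evaluating on monomials with the help of (\ref{values}), we find
\begin{gather*}
\lambda(v)=\sum_{i\ge0}\xi_iv^{l^i},\qquad\lambda(u)=u+\sum_{i\ge0}\tau_iv^{l^i},\\
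\lambda(\tau)=\tau+\rho\tau_0,\qquad\lambda(\rho)=\rho,
\end{gather*}
for certain $\xi_i\in A_{2l^i-2,l^i-1}$ and $\tau_i\in A_{2l^i-1,l^i-1}$, with $\xi_0=1$. We denote the dual of composition by $\psi_*$. Thus $\psi_*(f)=\sum f'\oo f''$ means that
$$\langle\phi\chi,f\rangle=\sum\langle\phi\circ\langle\chi,f''\rangle,f'\rangle\qquad\mbox{for all }\phi,\chi\in A^{*,*}.$$
\begin{theorem}\label{dual}
As a graded commutative $H^{*,*}$-algebra, $A_{*,*}$ has generators $\tau_i$ ($i\ge0$) and $\xi_i$ ($i\ge1$), and defining relations
$$\tau_i^2=\tau\xi_{i+1}+\rho\tau_{i+1}+\rho\tau_0\xi_{i+1}.$$
Moreover
$$\psi_*(\xi_n)=\sum_{i=0}^n\xi_{n-i}^{l^i}\oo\xi_i,\qquad\psi_*(\tau_n)=\tau_n\oo1+\sum_{i=0}^n\xi_{n-i}^{l^i}\oo\tau_i.$$
\end{theorem}
\begin{proof}
Since $\lambda$ is multiplicative, $\omega_I=\pm\prod\tau_i^{\epsilon_i}\xi_i^{r_i}$. So by Lemma \ref{dualbasis} the monomials of degree at most one in each $\tau_i$ form a basis. For odd $l$ the relations say that $\tau_i^2=0$, which holds by graded commutativity. For $l=2$ they are the coefficients of $v^{2^{i+1}}$ in
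$$\lambda(u)^2=\lambda(\tau)\lambda(v)+\lambda(\rho)\lambda(u).$$
Each relation lowers the total degree in the $\tau_i$. Hence the relations reduce every polynomial to a combination of basis elements, and they are defining relations.

Finally, $\lambda(v^{l^i})=\sum_j\xi_j^{l^i}v^{l^{i+j}}$. Apply $\phi$ to
$$\chi(v)=\sum_i\langle\chi,\xi_i\rangle v^{l^i}\qquad\mbox{and}\qquad\chi(u)=\langle\chi,1\rangle u+\sum_i\langle\chi,\tau_i\rangle v^{l^i}.$$
The coefficients of $v^{l^n}$ give the two formulas for $\psi_*$.
\end{proof}

\end{document}
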